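\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hol}{\mathcal O}
\newcommand{\Up}{\mathcal U}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ih}{\mathcal I_{\rm hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\rank}{\operatorname{rank}}

\title[The Gustafson-Halmos-Radjavi theorem with parameters]
{The Gustafson-Halmos-Radjavi theorem with parameters: four or five involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact number of involutions needed to factor null-homotopic
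holomorphic $SL_n(\C)$-valued maps on Stein curves, and show that four always
suffice if the curve is smooth. In every dimension $d\ge4$ the exact number, for
holomorphic and for continuous maps, is shown to be five for all large $n$.
\end{abstract}

\maketitle

All rings are commutative with unit. A square matrix $J$ is an
\textit{involution} if $J^2=I$. For a ring $R$ let $\Up$ and $\Lo$ be the groups
of upper and lower unitriangular matrices (the size will be clear from the
context), and let $E_n(R)\subset SL_n(R)$ be the group they generate. We write
$\sr R$ for the Bass stable rank: $\sr R\le s$ if for every unimodular row
$(a_1,\dots,a_{s+1})$ some row $(a_1+y_1a_{s+1},\dots,a_s+y_sa_{s+1})$ is
unimodular. Stein spaces are assumed to be reduced.

\section{The involution problem in dimension one}

Gustafson, Halmos and Radjavi \cite{GHR} proved that a matrix of determinant
$\pm1$ over a field is a product of four involutions. Huang, Kutzschebauch, Son
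and Dung \cite{HKSD} raised the following \textit{involution problem}:
\smallskip

\noindent\textit{Find the least number $\Ih(n,d)$ such that every null-homotopic
holomorphic map from a Stein space of dimension at most $d$ to $SL_n(\C)$ is a
product of $\Ih(n,d)$ holomorphic involutions. Find the corresponding number
$\Ic(n,d)$ for continuous maps on normal spaces of covering dimension at most $d$.}
\smallskip

\noindent They showed that null-homotopy is necessary, that both numbers are
finite, and that both lie between $4$ and $16$ when $n$ is large compared with
$d$. For $d\ge1$ they found the exact values $\Ic(2,1)=\Ih(2,1)=4$. They also
proved that two involutions suffice for $n=2$ on an open Riemann surface. Bounds
over compact metric spaces go back to Phillips \cite{Phi}. Over rings of stable
rank one, five involutions are known to suffice (see \cite{Knu}).

Here we solve the holomorphic problem for $d=1$ and all $n$ (Corollary
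\ref{curves}). In Section 2 we solve both problems for every $d\ge4$ and all
sufficiently large $n$ (Corollary \ref{large}). The cases that we do not settle
are listed at the end.

We need the following standard facts about a ring with $\sr R\le s$ (see
\cite{Vas1,Vas2}).
\smallskip

\noindent(S1) If $(\varphi,\psi)$ is a right invertible matrix with $p$ rows and
$\varphi$ has at least $p+s-1$ columns, then $\varphi+\psi Y$ is right invertible
for some $Y$.

\noindent(S2) A right invertible matrix with $p$ rows and at least $p+s$ columns
can be completed to an invertible one by adding rows.

\noindent(S3) If $m\ge s+2$, then a matrix in $GL_m(R)$ with trivial class in
$K_1(R)$ belongs to $E_m(R)$.
\smallskip

\noindent If $X$ is a normal space, respectively a Stein space, of dimension at
most $d$, then the ring $\mathcal C(X)$ of complex continuous functions,
respectively $\Hol(X)$, has stable rank at most $\lfloor d/2\rfloor+1$ (see
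\cite{Vas2} and \cite{Bru}).

Given a splitting $n=k+l$, put
$$u_+(a)=\begin{pmatrix}I_k&a\\0&I_l\end{pmatrix},\qquad
u_-(z)=\begin{pmatrix}I_k&0\\z&I_l\end{pmatrix}.$$
If the upper left block $P$ of $A\in GL_n(R)$ is invertible, then
\begin{equation}\label{schur}
A=u_-(*)\,(P\oplus S)\,u_+(*),
\end{equation}
where $S$ is the Schur complement of $P$. Its inverse $S^{-1}$ is the lower right
block of $A^{-1}$.

If $\sr R=1$, then the $(1,1)$ entry of $A$ can be made a unit by adding multiples
of the other rows to the first one. By \eqref{schur} and induction we get the
Gauss decomposition $A=U_1LU_2$, where $U_1,U_2\in\Up$ and $L$ is invertible and
lower triangular. Thus:
\smallskip

\noindent(S4) If $\sr R=1$, then every invertible matrix is conjugate, by an
element of $\Up$, to a product $UL$ with $U\in\Up$ and $L$ lower triangular.

\subsection{The case of odd $n$}

\begin{proposition}\label{odd} Let $\sr R=1$ and let $n$ be odd. Then every
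$A\in GL_n(R)$ with $\det A=\pm1$ is a product of four involutions.
\end{proposition}

We shall write a conjugate of $\pm A$ as a product of six block unitriangular
matrices. Over fields, factorizations with six such factors were obtained by
Urschel \cite{Urs}.

Call a pair of linear maps $z,w:R^k\to R^{k+1}$ \textit{standard} if there are
bases $x_1,\dots,x_k$ and $y_0,\dots,y_k$ with $zx_i=y_i$ and $wx_i=y_{i-1}$ for
$1\le i\le k$.

\begin{lemma}\label{pencil} Let $\sr R=1$ and let $z_1,z_2:R^k\to R^{k+1}$ be
injective maps whose images have a common complement, free of rank one. Then there
is a $w$ such that both $(z_1,w)$ and $(z_2,w)$ are standard.
\end{lemma}

\begin{proof} We first recall the canonical form of an observable pair. Let $f$ be
a row and $H$ a $k\times k$ matrix such that $f,fH,\dots,fH^{k-1}$ is a basis. Then
\begin{equation}\label{obs}
z=\begin{pmatrix}0\\I\end{pmatrix},\qquad w=\begin{pmatrix}f\\H\end{pmatrix}
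\end{equation}
is a standard pair. Indeed, define $x_k$ by $fH^jx_k=\delta_{j,k-1}$, $0\le j<k$.
The vectors $x_i=H^{k-i}x_k$ form a basis, and $fx_i=\delta_{i1}$. So we may take
$y_0=wx_1$ and $y_i=zx_i$ for $i\ge1$.

Choose as a basis of $R^{k+1}$ a generator of the common complement, followed by
the image under $z_1$ of a basis of $R^k$. Then
$$z_1=\begin{pmatrix}0\\I\end{pmatrix},\qquad
z_2=\begin{pmatrix}\rho\\T\end{pmatrix},\qquad T\in GL_k(R).$$
A change of the basis of $R^k$ conjugates $T$, so by (S4) we can arrange that
$T^{-1}=UL$. Let $N$ have ones on the subdiagonal and zeros elsewhere, and put
$$H=L^{-1}N,\qquad f=e_k^\top+\rho T^{-1}H,\qquad
w=\begin{pmatrix}f\\H\end{pmatrix}.$$
The matrix $H$ is strictly lower triangular with units on the subdiagonal, and the
last entry of $f$ is $1$. Hence $f,\dots,fH^{k-1}$ is a basis, and $(z_1,w)$ is
standard.

Multiplication on the left by
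$\left(\begin{smallmatrix}1&-\rho T^{-1}\\0&T^{-1}\end{smallmatrix}\right)$ turns
$(z_2,w)$ into the pair \eqref{obs} with $e_k^\top$ and $UN$ in place of $f$ and
$H$. Since $UN$ is an upper Hessenberg matrix with ones on the subdiagonal, the
rows $e_k^\top(UN)^j$, $0\le j<k$, form a basis. So $(z_2,w)$ is standard, too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{odd}] Let $n=2k+1\ge3$ and $l=k+1$.
Replacing $A$ by $-A$ if necessary, we assume that $\det A=1$.

Put $J=I_k\oplus(-I_l)$. Then $u_+(a)J$ and $Ju_-(z)$ are involutions, with product
$u_+(a)u_-(z)$. Any matrix $u_+(*)u_-(*)u_+(*)$ or $u_-(*)u_+(*)u_-(*)$ is similar
to such a product. So it is enough to show that $A$ is similar to a matrix
\begin{equation}\label{six}
u_+(*)\,u_-(*)\,u_+(*)\,u_-(*)\,u_+(*)\,u_-(*).
\end{equation}

By (S4) we may take $A=UL$. Then $A=u_+(*)(P_0\oplus Q_0)u_-(*)$, where $P_0$, $Q_0$
and the lower right $k\times k$ block of $Q_0$ are invertible. It suffices to bring
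$P_0\oplus Q_0$ to the form \eqref{six}. Put
$$z=\begin{pmatrix}0\\I_k\end{pmatrix},\qquad z_1=Q_0z,\qquad z_2=zP_0^{-1}.$$
The first basis vector of $R^{k+1}$ spans a complement of both $\im z_1$ and
$\im z_2$. Let $w$ be given by Lemma \ref{pencil}. Mapping the bases for $(z_1,w)$
to those for $(z_2,w)$, we obtain $P\in GL_k(R)$ and $Q\in GL_l(R)$ with
$$Qz_1=z_2P,\qquad Qw=wP.$$

We also have $Q_0^{-1}z_1=z_2P_0$. So $Q$ and $Q_0^{-1}$ both induce isomorphisms
$R^l/\im z_1\to R^l/\im z_2$ of free modules of rank one. After multiplying $P$ and
$Q$ by the same unit, these isomorphisms coincide. Then $Q=Q_0^{-1}+z_2a$ for some
$k\times l$ matrix $a$, and $z_2P=Qz_1$ gives $P=P_0+az_1$. These two formulas say
that $P$ is the upper left block of
$$\hat A=u_+(a)(P_0\oplus Q_0)u_-(z)$$
and that $Q$ is the lower right block of $\hat A^{-1}$. By \eqref{schur},
$$\hat A=u_-(*)(P\oplus Q^{-1})u_+(*).$$
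In particular, $\det P=\det Q$.

Since $Qw=wP$, it follows that $Q$ induces the identity on $R^l/\im w\cong R$.
Hence $Q=I+wc$ for some $c$, and then $P=I+cw$. Applying \eqref{schur} to
$u_+(c)u_-(w)$, we find
$$u_+(c)u_-(w)=u_-(*)(P\oplus Q^{-1})u_+(*).$$
Therefore $\hat A=u_-(*)u_+(c)u_-(w)u_+(*)$, and $P_0\oplus Q_0$ has the form
\eqref{six}.
\end{proof}

\subsection{The case of even $n$}

Now the answer depends on the singularities of the curve. The first statement
holds for both parities.

\begin{proposition}\label{smooth} Let $X$ be a one-dimensional Stein space, let
$n\ge3$, and let $A\in GL_n(\Hol(X))$ satisfy $\det A=\pm1$. Then $A$ is a product
of five holomorphic involutions, and of four if $X$ is an open Riemann surface.
\end{proposition}

As in Sourour's proof \cite{Sou} of the theorem of \cite{GHR}, we factor $A$ into
two matrices with prescribed eigenvalues; see also \cite{VW} for rings of stable
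rank one. The difficulty comes from the points where $A$ is scalar.

\begin{lemma}\label{hess} Let $R$ be a $\C$-algebra with $\sr R=1$, let $n\ge3$,
and let $\lambda,g\in R$. Suppose that $A\in GL_n(R)$ satisfies
$A\equiv\lambda I\pmod g$ and $Ae_1=\lambda e_1+ge_2$. Then there is a matrix $E$
with
$$\det(tI-E)=t^n-1,\qquad \det(tI-AE)=t^n-\det A.$$
\end{lemma}

The last step of the proof is pole placement for a Hessenberg matrix. When a
subdiagonal entry has zeros, it amounts to a divisibility condition, as in
\cite[proofs of Propositions 1 and 3]{NPT}.

\begin{proof} The last $n-2$ rows of $A$ begin with $0$. Delete these zeros. By
(S2), we obtain the last $n-2$ rows of some $\tilde A\in GL_{n-1}(R)$. Conjugating
$\tilde A$ by $U'\in\Up$ and $A$ by $1\oplus U'$ preserves this relation and the
hypotheses. So by (S4) we may take $\tilde A=UL$.

Choose a lower triangular matrix $E'$ whose diagonal entries are the $n$-th roots
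of unity other than $1$, and such that $LE'$ is bidiagonal with ones on the
subdiagonal. Then $M=A(1\oplus E')$ is upper Hessenberg with subdiagonal
$g,1,\dots,1$. Its characteristic polynomial $\chi$ satisfies $\chi(0)=-\det A$ and
$$\chi(t)\equiv t^n-\lambda^n\equiv t^n-\det A\pmod g.$$
Hence $\chi(t)=t^n-\det A+g\,t\,q(t)$, where $q\in R[t]$ and $\deg q\le n-2$.

For a row $y=(0,y_2,\dots,y_n)$ put $E=(1\oplus E')(I+e_1y)$. The characteristic
polynomial of $E$ is $t^n-1$. Since $ye_1=0$, we have
\begin{align*}
\det(tI-AE)&=\chi(t)-y\operatorname{adj}(tI-M)Me_1\\
&=\chi(t)-t\,y\operatorname{adj}(tI-M)e_1
=\chi(t)-g\,t\sum_{j=2}^ny_j\chi_j(t).
\end{align*}
Here $\chi_j$ is the characteristic polynomial of the lower right block of $M$ of
size $n-j$, and $\chi_n=1$. As $\chi_j$ is monic of degree $n-j$, we can choose $y$
with $\sum y_j\chi_j=q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}] We may assume that $X$ is
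connected. Let $D$ be a diagonal matrix whose entries are the $n$ roots of $t^n-1$,
or of $t^n+1$. The permutation matrix $\Pi$ that interchanges reciprocal roots
gives a factorization into two involutions:
\begin{equation}\label{two}
D=(D\Pi)\,\Pi.
\end{equation}
Holomorphic line bundles on $X$ are trivial. So a holomorphic matrix with
characteristic polynomial $t^n\mp1$ is holomorphically similar to such a $D$.
Consequently, under the hypotheses of Lemma \ref{hess}, $A=(AE)E^{-1}$ is a product
of four involutions.

For an arbitrary $A$, apply (S1) to the second row. We get an involution
$J=\left(\begin{smallmatrix}1&0\\y&-I\end{smallmatrix}\right)$ such that the
$(2,1)$ entry of $AJ$ is a unit. In the basis $e_1,AJe_1,e_3,\dots,e_n$, the matrix
$AJ$ satisfies the hypotheses of the lemma with $\lambda=0$ and $g=1$. This gives
five involutions.

Let now $X$ be smooth. If $A$ is scalar everywhere, the lemma applies with $g=0$.
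Otherwise we argue as in the reduction of Laffey and Reams \cite{LR} for integer
matrices. Let $\lambda$ be the $(1,1)$ entry of $A$. By the Weierstrass theorem,
$A=\lambda I+gA_0$, where $g$ and $A_0$ are holomorphic and $A_0$ has no zeros.
The $(1,1)$ entry of $A_0$ is $0$, so $A_0$ is nowhere scalar. It is enough to find
a holomorphic $v$ such that $v$ and $A_0v$ are independent at every point. They
then extend to a basis of $\Hol(X)^n$, in which the lemma applies.

Consider the analytic set $\{(x,\mu):\rank(A_0(x)-\mu I)\le1\}$. Its projection to
$X$ is proper, and it is injective because $n\ge3$. So its image $X_1$ is either
discrete or equal to $X$.

Let $X_1$ be discrete. The fibers of the analytic set
$\{(x,v):v\wedge A_0(x)v=0\}$ have dimension at most $n-2$ over $X\setminus X_1$
and at most $n-1$ over $X_1$. Thus this set has dimension at most $n-1$, and almost
every constant $v\in\C^n$ will do.

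Let $X_1=X$. Then $\mu$ is a holomorphic function of $x$, and $A_0-\mu I$ has rank
one everywhere. After a holomorphic change of basis, $A_0=\mu I+ue_1^\top$ with a
nowhere vanishing column $u=(u_1,u')$. Take $v=(1,v')$, where $v'\in\C^{n-1}$ is
not a value of $u'/u_1$ on $\{u_1\ne0\}$. Such a $v'$ exists since $n-1\ge2$. Then
$v$ and $A_0v=\mu v+u$ are independent everywhere.
\end{proof}

\begin{remark*}{\rm If $X$ is smooth and $\det A=1$, then $AE$ and $E$ are
holomorphically similar. So $A$ is also a single commutator of invertible
holomorphic matrices.}
\end{remark*}

On singular curves the fifth involution cannot be dropped.

\begin{proposition}\label{sing} Let $n\ge4$ be even, and let
$X\subset\mathfrak{sl}_n(\C)$ be the union of the lines spanned by the vectors of a
basis. Then $\exp:X\to SL_n(\C)$ is not a product of four holomorphic involutions
in any neighborhood of $0$.
\end{proposition}

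\begin{corollary}\label{curves} For $n\ge2$,
$$\Ih(n,1)=\begin{cases}5,&\text{if $n\ge4$ is even,}\\
4,&\text{otherwise.}\end{cases}$$
Moreover, $\Ic(n,0)=\Ic(n,1)=4$ for odd $n\ge3$.
\end{corollary}

Indeed, the case $n=2$ is in \cite{HKSD}. For odd $n\ge3$ and $\zeta=e^{2\pi i/n}$,
the matrix $\zeta I$ is not a product $J_1J_2J_3$ of three involutions. Otherwise
$\zeta J_3=J_1J_2$ would be similar to its inverse, which forces $\zeta^4=1$. The
rest follows from Propositions \ref{odd}, \ref{smooth} and \ref{sing}.

We shall use twice the following identities. If $J_1,J_2,J_3$ are involutions,
$a=J_1J_2$ and $b=J_3J_2$, then
\begin{equation}\label{ab}
aba^{-1}b^{-1}=(J_1J_2J_3)^2,\qquad J_2aJ_2=a^{-1},\qquad J_2bJ_2=b^{-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{sing}] Suppose that such a factorization
exists. Let $J_1,\dots,J_4$ be the values of the factors at $0$, so that
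$J_1J_2J_3J_4=I$. We begin with a trace argument; a similar one is used in
\cite{HKSD} for three factors. Differentiation along the line spanned by a basis
vector $N$ gives
$$N=\sum_{i=1}^4G_iJ_i'J_iG_i^{-1},\qquad G_i=J_1\cdots J_{i-1},\qquad
J_i'J_i=-J_iJ_i'.$$
If $Z$ commutes with all $J_i$, then $\tr(ZN)=\sum\tr(ZJ_i'J_i)=0$. This holds for
every basis vector $N$, so $Z$ is scalar.

Let $J=J_2$, and let $a,b$ be as in \eqref{ab}. They commute. By \eqref{ab}, the
matrices $a+a^{-1}$ and $b+b^{-1}$ commute with all $J_i$, so they are scalar. Put
$x=a-a^{-1}$ and $y=b-b^{-1}$. Then only scalars commute with $J$, $x$ and $y$.
Further, $x$ and $y$ commute with each other and anticommute with $J$. Hence $x^2$,
$xy$ and $y^2$ are scalar. Denote by $V_\pm$ the eigenspaces of $J$.

If $x^2\ne0$, then $x$ maps $V_+$ isomorphically onto $V_-$, and $y$ is a multiple
of $x$. Every endomorphism of $V_+$ then extends to a matrix commuting with
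$J,x,y$. This is impossible, since $\dim V_+=n/2\ge2$. Thus $x^2=0$. In the same
way $y^2=0$, and therefore $xy=0$.

The space $W=\im x+\im y$ is $J$-invariant and is annihilated by $x$ and $y$. Let
$W'$ be a $J$-invariant complement. Then
$$\C^n=(W'_+\oplus W_-)\oplus(W'_-\oplus W_+),$$
where the subscripts denote intersection with $V_\pm$. Both summands are invariant
under $J,x,y$, so one of them is zero. Changing the sign of $J$ if necessary, we
conclude that $x$ and $y$ vanish on $V_-$.

Regard $x,y$ as maps $V_+\to V_-$, and put $p=\dim V_+$, $q=\dim V_-$. The matrices
commuting with $J,x,y$ are the solutions $\alpha\oplus\beta$ of the linear system
$$\beta x=x\alpha,\qquad\beta y=y\alpha.$$
If $p\ne q$, the solution space has dimension at least $(p-q)^2\ge4$, because $n$
is even. If $p=q$, it has dimension at least $p\ge2$ when $x$ is invertible, and by
semicontinuity for every $x$. In both cases there is a non-scalar solution, a
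contradiction.
\end{proof}

\section{The involution problem for large matrices}

We now allow any dimension $d$. By Vaserstein \cite{Vas3} and by Ivarsson and
Kutzschebauch \cite{IK}, there is a number $\nu(m,d)\ge2$ with the following
property. Every null-homotopic continuous map from a normal space of dimension at
most $d$ to $SL_m(\C)$ is a product of $\nu(m,d)$ continuous unitriangular
matrices, and the same holds for holomorphic maps and factors on Stein spaces of
dimension at most $d$. In particular, the null-homotopic maps are exactly the
elements of $E_m(\mathcal C(X))$, respectively $E_m(\Hol(X))$.

\subsection{Five involutions}

\begin{proposition}\label{five} Let $R$ be a $\C$-algebra with $\sr R\le s$, and
put $m=s+2$. Suppose that every element of $E_m(R)$ is a product of $\nu\ge2$
unitriangular matrices. If $n\ge m(\nu+2)$, then every $A\in E_n(R)$ is a product
of five involutions.
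\end{proposition}

The next lemma is essentially due to Dennis and Vaserstein \cite{DV}. We include a
proof because the order of the factors matters.

\begin{lemma}\label{dv} {\rm(i)} If $l\ge m\ge\sr R$, then
$GL_l(R)=\Up\,(GL_m(R)\oplus I)\,\Lo\,\Up\Lo$.

{\rm(ii)} If $B=B_1\cdots B_t$ with $m\times m$ matrices $B_i\in\Lo\,\Up$, and if
$k\ge mt$, then $B\oplus I_{k-m}\in\Up\Lo\,\Up\Lo$.
\end{lemma}

\begin{proof} (i) Let $\Delta\in GL_l(R)$ with $l>m$, and use the splitting
$l=(l-1)+1$. By (S1), right multiplication by some $u_-(*)$ makes the first $l-1$
entries of the last row unimodular. Then some $u_+(*)$ makes the last entry $1$,
and another $u_-(*)$ clears the others. Hence
$$\Delta=u_+(*)(\Delta'\oplus1)u_-(*)u_+(*)u_-(*).$$
Factor $\Delta'$ by induction. Since $GL_{l-1}(R)\oplus1$ normalizes both groups
$\{u_\pm(*)\}$, the last three factors of $\Delta'$ can be interleaved with the
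last three factors above.

(ii) We may take $k=mt$. Let $H_t(B)$ be the block lower bidiagonal matrix with
diagonal blocks $B,I,\dots,I$ and subdiagonal blocks $I$. Then
$H_t(B)\in(B\oplus I)\Lo$, so it suffices to show that $H_t(B)\in\Up\Lo\,\Up$.
This is clear for $t=1$. For $t>1$, add to the first block row the second one,
multiplied on the left by $B_1-B$. The upper left block becomes $B_1$, and its
Schur complement is $H_{t-1}(B_2\cdots B_t)$. The claim follows from \eqref{schur}
and induction, since block diagonal matrices normalize $\{u_-(*)\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{five}] Put $k=\lfloor n/2\rfloor$, $l=n-k$
and $t=\lfloor\nu/2\rfloor+1$. Then $k\ge mt\ge2s$, and every element of $E_m(R)$
is a product of $t$ elements of $\Lo\,\Up$. Of the assumption on $A$ we use only
that its class in $K_1(R)$ is trivial, which is invariant under similarity.

We first spend one involution to create an invertible off-diagonal block. Let
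$(\varphi_1,\varphi_2)$ consist of the rows $k+1,\dots,2k$ of $A$, where
$\varphi_1$ has $k$ columns. Replacing $A$ by $u_+(-Z)Au_+(Z)$ replaces $\varphi_2$
by $\varphi_2+\varphi_1Z$. So by (S1) we may assume that the first $s$ rows of
$\varphi_2$ form a right invertible matrix. By (S2) there are invertible $C_1,C_2$
with
$$C_1\varphi_2C_2=\begin{pmatrix}I_s&0\\0&\psi\end{pmatrix};\qquad\text{write}\quad
C_1\varphi_1=\begin{pmatrix}\alpha\\\beta\end{pmatrix}.$$
The matrix $(\beta,\psi)$ has $k-s$ rows and is right invertible. By (S1), some
$\beta+\psi Y_2$ is right invertible. By (S2), it can be completed to an invertible
matrix by $s$ rows, which we write as $\alpha+Y_1$. Put
$$Y=C_2\begin{pmatrix}Y_1\\Y_2\end{pmatrix},\qquad
J=\begin{pmatrix}I_k&0\\Y&-I_l\end{pmatrix}.$$
Then $J$ is an involution. The first $k$ rows of the lower left block of $AJ$ form
the invertible matrix $\varphi_1+\varphi_2Y$.

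Choose $\zeta\in\C$ with $\zeta^n=(-1)^l$. Then
$\zeta^{-1}J\in u_-(Y)SL_n(\C)\subset E_n(R)$, so $\zeta^{-1}AJ$ has trivial class
in $K_1(R)$. Conjugating it by a block diagonal matrix and then by some $u_+(*)$,
we bring it to the form
$$M=\begin{pmatrix}0&\rho\\c&N\end{pmatrix},\qquad
c=\begin{pmatrix}I_k\\0\end{pmatrix}.$$
Let $\Delta$ be the $l\times l$ matrix formed by $-\rho$ and the last $l-k$ rows of
$N$. Consider any matrix
$$G=\begin{pmatrix}P&y\\0&I_{l-k}\end{pmatrix},\qquad P\in GL_k(R),$$
and put $W=(P,y)$. (If $l=k$, then $G=W=P$.) The upper left block of
$u_+(W)Mu_+(-W)$ is $P$, and its Schur complement is
$$N-cP^{-1}(\rho+WN)=G^{-1}\Delta.$$
So $M$ is similar to
\begin{equation}\label{trade}
u_-(*)\,(P\oplus G^{-1}\Delta)\,u_+(*).
\end{equation}

Taking $G=I$, we see that $\Delta$ is invertible and has trivial class in $K_1(R)$.
By Lemma \ref{dv}\,(i) and (S3),
$$\Delta\in U_0(B\oplus I)\,\Lo\,\Up\Lo,\qquad U_0\in\Up,\quad B\in E_m(R).$$
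By Lemma \ref{dv}\,(ii), $B\oplus I_{k-m}\in P_0\Lo$ for some $P_0\in\Up\Lo\,\Up$.
Now take $G=U_0(P_0\oplus I_{l-k})$, which has the required shape because
$l-k\le1$. Then $P\in\Up\Lo\,\Up$ and $G^{-1}\Delta\in\Lo\,\Up\Lo$. Each of these
two matrices is similar to an element of $\Lo\,\Up$. Conjugating \eqref{trade} by
a block diagonal matrix, we conclude that $M$ is similar to a product $LU$ with
$L\in\Lo$ and $U\in\Up$.

Let $D$ be the diagonal matrix of the $n$-th roots of unity. Then $AJ$ is similar
to $(\zeta LD)(D^{-1}U)$. A triangular matrix over $R$ with distinct complex
numbers on the diagonal is similar to its diagonal part. So the two factors are
similar to $\zeta D$ and $D^{-1}$. By \eqref{two}, each of them is a product of two
involutions.
\end{proof}

\subsection{Four involutions}

The lower bound in \cite{HKSD} exceeds $4$ only when $d$ is at least of order
$n^2$. We give an obstruction whose dimension does not grow with $n$. Define
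$$h(x)=-\exp\left(\pi i\begin{pmatrix}x_1&x_2+ix_3\\x_2-ix_3&-x_1\end{pmatrix}\right),
\qquad x\in\C^3,$$
and regard $h$ as a map to $SL_n(\C)$ by adding the block $I_{n-2}$. Let $B^3$ be
the closed unit ball of $\mathbb R^3$, with boundary $S^2$. Then $h=I$ on $S^2$,
and $h$ induces a homeomorphism $B^3/S^2\to SU(2)$. So it represents a generator of
$\pi_3(GL_n(\C))=\Z$. Fix $p\in S^2$ and consider the four-dimensional polyhedron
$$T=(S^2\times S^2)\cup(B^3\times\{p\})\cup(\{p\}\times B^3).$$

\begin{proposition}\label{top} Let $n\ge3$ and $\zeta=e^{2\pi i/n}$. The following
null-homotopic maps to $SL_n(\C)$ are not products of four continuous involutions:

\noindent$\bullet$ $\zeta h(x)$ on $B^3$, if $n$ is odd;

\noindent$\bullet$ $\zeta h(x)h(y)$ on $T$, if $n$ is even.
\end{proposition}

Together with Propositions \ref{sing} and \ref{five}, this gives the following.

\begin{corollary}\label{large} Put $m=\lfloor d/2\rfloor+3$ and let
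$n\ge m(\nu(m,d)+2)$. Then $\Ic(n,d)\le5$ and $\Ih(n,d)\le5$. Moreover,

\noindent$\bullet$ $\Ih(n,d)=5$ if $d\ge3$, or if $d\ge1$ and $n$ is even;

\noindent$\bullet$ $\Ic(n,d)=5$ if $d\ge4$, or if $d=3$ and $n$ is odd.
\end{corollary}

\begin{proof}[Proof of Proposition \ref{top}] Both maps extend to contractible
spaces, so they are null-homotopic. Cohomology is taken with rational coefficients.
Put $G=GL_n(\C)$ and $\omega=\zeta^2$. Let $r$ be the order of $\omega$ and put
$e=n/r$. Thus $e=1$ for odd $n$ and $e=2$ for even $n$. Let
$$\kappa:G^2\to G,\quad\kappa(a,b)=aba^{-1}b^{-1},\qquad F=\kappa^{-1}(\omega I).$$

Choose a primitive class $\theta\in H^3(G)$ that is non-zero on $\pi_3(G)$. By
primitivity, $\kappa^*\theta=0$ in $H^3(G^2)$. Regard $\theta$ as a class in
$H^3(G,\{\omega I\})$. Its pull-back to $H^3(G^2,F)$ is then the coboundary of some
$\xi\in H^2(F)$. We need two properties of $\xi$.
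\smallskip

\noindent(a) \textit{Let $\zeta h=J_1J_2J_3J_4$ on $B^3$ with continuous
involutions $J_i$, and put $f=(J_1J_2,J_3J_2)$. Then $f(S^2)\subset F$ and
$\langle f^*\xi,[S^2]\rangle\ne0$.}
\smallskip

Indeed, by \eqref{ab},
$$\kappa\circ f=(\zeta hJ_4)^2=\omega\,h\,J_4hJ_4^{-1}.$$
The map $J_4:B^3\to G$ is homotopic to the constant $I$, and $h=I$ on $S^2$. So
$\kappa\circ f$ is homotopic to $\omega h^2$ relative to $S^2$. Therefore
$\langle f^*\xi,[S^2]\rangle=2\langle\theta,[h]\rangle\ne0$.
\smallskip

\noindent(b) \textit{Let $f=(a,b):W\to F$ be continuous and let $\gamma\in\C^*$. If
$\gamma^{-1}a^r$ never has an eigenvalue in $(-\infty,0]$, then $f^*\xi=0$.}
\smallskip

To see this, note that $a^r$ commutes with $a$ and $b$. Hence so does the principal
logarithm $\ell$ of $\gamma^{-1}a^r$. The homotopy $(a\exp(-\tau\ell/r),b)$,
$0\le\tau\le1$, deforms $f$ within $F$ to a map into
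$$F_\gamma=\{(a,b)\in F:a^r=\gamma I\}.$$
So it suffices to check that $H^2(F_\gamma)=0$.

Fix $\mu$ with $\mu^r=\gamma$. For $(a,b)\in F_\gamma$ the matrix $a$ is
diagonalizable, and $b$ permutes its $r$ eigenspaces cyclically. So each of them
has dimension $e$. A basis $v$ of $\ker(a-\mu I)$ gives a basis
$(v,bv,\dots,b^{r-1}v)$ of $\C^n$ and a matrix in $GL_e(\C)$, which represents $b^r$
on $\ker(a-\mu I)$. These data are arbitrary, and they determine $(a,b)$. Thus
$F_\gamma$ is a bundle with fiber $GL_e(\C)$ and connected structure group over
$\Sigma=G/GL_e(\C)$, where $GL_e(\C)$ is embedded by $r$ equal diagonal blocks.
This embedding induces multiplication by $r$ on $\pi_1=\Z$. Hence
$\pi_1(\Sigma)=\Z/r$ and $\pi_2(\Sigma)=0$, and so $H^1(\Sigma)=H^2(\Sigma)=0$.
Since also $H^2(GL_e(\C))=0$, the Serre spectral sequence gives $H^2(F_\gamma)=0$.
This proves (b).
\smallskip

Suppose now that the map in the proposition equals $J_1J_2J_3J_4$, and put
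$f=(a,b)=(J_1J_2,J_3J_2)$. Let $K=S^2$ for odd $n$ and $K=S^2\times S^2$ for even
$n$. Then $f(K)\subset F$. At a point of $K$, every generalized eigenspace of $a^r$
is invariant under $a$ and $b$. Taking determinants in $ab=\omega ba$ on this
space, we see that its dimension is divisible by $r$. By \eqref{ab}, the spectrum
of $a^r$ is invariant under inversion.

If $n$ is odd, then $a^r$ has a single eigenvalue $\gamma=\pm1$, which is constant
on $K$. So (b) contradicts (a).

If $n$ is even, then the characteristic polynomial of $a^r$ on $K$ is
$(t-\alpha)^r(t-\alpha')^r$, where either $\alpha\alpha'=1$ or
$\{\alpha,\alpha'\}=\{1,-1\}$. The function $\alpha\alpha'$ is continuous, so the
same alternative holds on all of $K$. By (a), the class
$\eta=(f|_K)^*\xi$ is non-zero on both factors of $S^2\times S^2$. Hence
$\eta^2\ne0$.

In the second alternative, (b) with $\gamma=i$ gives $\eta=0$, a contradiction. In
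the first one, $a^r$ cannot have both a positive and a negative eigenvalue. So $K$
is the union of two open sets on which (b) applies, with $\gamma=1$ and
$\gamma=-1$ respectively. The class $\eta$ vanishes on each of them. Therefore
$\eta^2=0$, again a contradiction.
\end{proof}

\begin{remark*}{\rm Since $h$ is entire, four involutions do not suffice on $\C^3$
for odd $n\ge3$, nor on $\C^6$ for any $n\ge3$. So the second part of Proposition
\ref{smooth} does not extend to Stein manifolds of arbitrary dimension.

We have not determined all values in the involution problem. For $n$ as in
Corollary \ref{large}, we do not know whether the value is $4$ or $5$ for
$\Ih(n,2)$ and $\Ic(n,2)$ with $n$ odd, and for $\Ic(n,d)$ with $n$ even and
$d\le3$. For smaller $n$, the only exact values obtained here are those of
Corollary \ref{curves}.}
\end{remark*}

\end{document}
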